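# Strong decays of the isovector-scalar $D^\ast\bar D^\ast$ molecule from those of the $Z_c(4020)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong decays of the $1^-(0^{++})$ $D^\ast\bar D^\ast$ molecule $T_{\psi0}^a(4010)$ in a spin-symmetric contact theory, with open-charm rescattering summed to all orders. We show that the heavy-quark spin relation between its $\eta_c\pi$ vertex and the $J/\psi\pi$ vertex of the $Z_c(4020)$ has no correction of first order in $1/m_c$. The unknown couplings can then be eliminated, which leaves
$$\big|\sqrt{\Gamma_{\eta_c\pi}}-\sqrt{R\,\Gamma_{\chi_{c1}\pi}}\big|\le\sqrt{\epsilon\,\Gamma_{D\bar D}}$$
for a bound or a virtual pole. BESIII data on the $Z_c$ states give $R=0.15\pm0.08$ for any regulator, and $\epsilon\lesssim0.05$ for zero-range forces. At these values the $\eta_c\pi$ branching fraction is at most $0.17$, compared with $0.50$–$0.61$ from triangle diagrams. For zero-range forces we also obtain a parameter-free lower bound on $\Gamma_{D\bar D}$, equal to $9.8$ MeV at a binding energy of $10$ MeV. The state should be sought in $\chi_{c1}\pi$ and $D\bar D$ rather than in $\eta_c\pi$.

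## I. Introduction

In 2008, Belle reported a charged structure $X(4050)$ in the $\chi_{c1}\pi$ spectrum of $B$ decays [1]. Ten years later, LHCb found evidence for a structure $X(4100)$ in $\eta_c\pi$ [2], and it was suggested that the two are one state [3]. Neither is established. BaBar did not confirm the first [4], and LHCb describes its enlarged data sample without the second [5].

A natural candidate for such signals is the scalar partner $T_{\psi0}^a$ of the $Z_c(3900)$ and $Z_c(4020)$. It was predicted in Ref. [6] as a $D^\ast\bar D^\ast$ bound state with a mass of $4007.2$–$4016.7$ MeV. Deng and Wang computed its decays from triangle diagrams with three form factors [7]. They obtained cutoff-dependent total widths of $9$–$61$ MeV, an $\eta_c\pi$ fraction of $0.50$–$0.61$, and $\Gamma_{\eta_c\pi}/\Gamma_{\chi_{c1}\pi}=2.3$–$2.6$. More recently, J.-Z. Wang fitted the $B\to\chi_{c1}\pi K$ data with a $\chi_{c1}\pi$–$D^\ast\bar D^\ast$ amplitude and found a virtual pole [8]. That amplitude contains neither $\eta_c\pi$ nor $D\bar D$.

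Heavy-quark spin symmetry (HQSS) offers a way to replace form factors by data. The symmetry-limit relations among the widths were derived for the bottom sector in Refs. [9, 10], and coupled-channel line shapes in Refs. [10, 11]. The necessary charm input now exists, since BESIII has measured the $J/\psi\pi$, $h_c\pi$ and $D^\ast\bar D^\ast$ modes of the $Z_c(4020)$ in one analysis [12].

The symmetry-limit relations cannot simply be applied to these data. They require equal $J/\psi\pi$ couplings for the two $Z_c$ states, whereas the measured couplings are very different (see Ref. [13] for a study of this pattern). The small rate of $Z_c(4020)\to J/\psi\pi$ might come from symmetry breaking or from channel mixing, and it is not obvious that the $T_{\psi0}^a$ would share either effect.

In this work we show that it shares the first effect exactly, at first order in the breaking of the pion vertex. It shares the second up to a remainder bounded by its own $D\bar D$ rate. The result is an inequality among three partial widths that contains no unknown coupling constant. We take the two-channel contact amplitude from Mehen and Powell [10] and the factorization of near-threshold rates from Ref. [14]. To our knowledge, the general first-order relation and the inequalities derived from it are new.

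Section II contains the interactions and the derivations. Section III gives the numerical results and their limitations, and Sec. IV is a summary.

## II. Effective interactions, pole couplings, and decay amplitudes

### A. Effective interactions

An S-wave pair of charmed mesons carries the heavy spins $\mathbf S_c,\mathbf S_{\bar c}$, with total $S$, and the light spins $\mathbf s_q,\mathbf s_{\bar q}$, with total $j$. The neutral isovector state has $C=(-1)^{S+j}$. Each of the sectors $0^{++}$ and $1^{+-}$ contains one state $|0\rangle$ with $j=0$ and one state $|1\rangle$ with $j=1$. With suitable phases, the $D^\ast\bar D^\ast$ channel $|V\rangle$ and the lower channel $|P\rangle$ are [9, 10]
$$|V\rangle=c|0\rangle+s|1\rangle,\qquad |P\rangle=s|0\rangle-c|1\rangle, \tag{1}$$
where

- in the $0^{++}$ sector, $P=D\bar D$, $(c,s)=(\sqrt3/2,\,1/2)$ and $n=2$;
- in the $1^{+-}$ sector, $P=D\bar D^\ast$, $(c,s)=(1/\sqrt2,\,1/\sqrt2)$ and $n=1$.

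Here $n$ is the number of pseudoscalar mesons in $|P\rangle$. It is counted by the operator
$$\hat n=\tfrac12-\mathbf S_c\cdot\mathbf s_{\bar q}-\mathbf S_{\bar c}\cdot\mathbf s_q,\qquad \hat n|V\rangle=0,\quad \hat n|P\rangle=n|P\rangle. \tag{2}$$
The lower threshold lies $n\delta$ below $D^\ast\bar D^\ast$, with $\delta=m_{D^\ast}-m_D$. In both sectors
$$\langle0|\hat n|0\rangle=ns^2=\tfrac12. \tag{3}$$
We need three interactions.

**(i) Open-charm scattering.** As in Ref. [6], we use a contact potential that respects HQSS. It has strengths $C_0$ and $C_1$ for $j=0$ and $1$, and a real regulator $F(k)$ with $F(0)=1$. Absorption into hidden-charm channels gives $\operatorname{Im}C_j\le0$. With a common reduced mass $\mu$, define
$$G(E)=\int\frac{d^3k}{(2\pi)^3}\frac{F^2(k)}{E-k^2/2\mu+i0},\qquad z(E)=\frac{2\pi}{\mu}\,[G(E)-G(0)]. \tag{4}$$
The Lippmann–Schwinger equation gives the scattering amplitude
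$$f=(\hat z-\hat\gamma)^{-1},\qquad \hat\gamma=\gamma_0|0\rangle\langle0|+\gamma_1|1\rangle\langle1|, \tag{5}$$
where $\gamma_j=(2\pi/\mu)[C_j^{-1}-G(0)]$. The matrix $\hat z$ is diagonal in the channel basis, and each entry is evaluated at the kinetic energy of its channel. The $\gamma_j$ are arbitrary complex numbers with $\operatorname{Im}\gamma_j\ge0$.

We write $z_n=z(n\delta)$ and $k_n=-\operatorname{Im}z_n$. The number $z_{-1}$ is real and positive. We require $k_1,k_2>0$, so that the regulator does not close the lower channels. For zero-range forces,
$$z_{-1}=p,\qquad z_1=-ip,\qquad z_2=-i\sqrt2\,p,\qquad p=\sqrt{2\mu\delta}. \tag{6}$$

**(ii) Transitions to $\eta_c\pi$ and $J/\psi\pi$.** For this vertex we keep all corrections of first order in $1/m_c$. Project the final state onto the S wave. The vertex is then a rotationally invariant map from the four initial spins to the two heavy spins of the charmonium.

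At first order the heavy spins enter only through the chromomagnetic interaction, so the vertex is at most linear in them. By the Wigner–Eckart theorem its general form is
$$\mathcal M=x_0\langle j{=}0|+\sum_i\Big[x_+(\mathbf S_c+\mathbf S_{\bar c})^i+x_-(\mathbf S_c-\mathbf S_{\bar c})^i\Big]\langle j{=}1,i|. \tag{7}$$
A final state with heavy spin $S'$ has $C=(-1)^{S'}$, so a transition from $j=1$ must change the heavy spin. Since $\mathbf S_c+\mathbf S_{\bar c}$ conserves it, $x_+=0$.

The allowed vertices therefore form a two-dimensional space. The maps $\langle j{=}0|$ and $\langle j{=}0|\hat n$ are independent. Both are rotationally invariant, conserve $C$, and are at most linear in the heavy spins. They therefore span this space, and
$$\mathcal M=\langle0|\,(\alpha+\beta\hat n), \tag{8}$$
with the same constants $\alpha,\beta$ in both sectors. Explicitly,
$$\begin{aligned}
\mathcal M(D^\ast\bar D^\ast\to\eta_c\pi)&=\tfrac{\sqrt3}{2}\,\alpha, &\quad \mathcal M(D\bar D\to\eta_c\pi)&=\tfrac12(\alpha+2\beta),\\
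\mathcal M(D^\ast\bar D^\ast\to J/\psi\pi)&=\tfrac1{\sqrt2}\,\alpha, & \mathcal M(D\bar D^\ast\to J/\psi\pi)&=\tfrac1{\sqrt2}(\alpha+\beta).
\end{aligned} \tag{9}$$
The breaking separates the two $Z_c$ states, but the ratio of the two $D^\ast\bar D^\ast$ amplitudes stays at $\sqrt{3/2}$. If a cancellation makes $\alpha$ small, it suppresses both amplitudes. This protection is similar in spirit to Luke's theorem [15].

Equation (9) can be checked against the tree-level results in Eq. (36) of Ref. [10]. There the two vector-vector states have identical S-wave brackets. To first order in $\delta$, the meson-exchange terms of all four states are proportional to $1+(1-2n)\delta/(3E_\pi)$, with $n=0$ for the vector-vector states. This is linear in $n$, as required. The argument above extends that property to every transition mechanism.

**(iii) Transitions from $j=1$.** In the symmetry limit, $\chi_{c1}\pi$ in the scalar sector and $h_c\pi$ in the axial sector both have the vertex $u\langle1|$ [9, 10]. This relation is not protected, so we write the first vertex as $\zeta u\langle1|$ with $\zeta=1+O(1/m_c)$. The channels $J/\psi\rho$ and $\eta_c\rho$ are paired in the same way.

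The energy dependence of the vertices is carried by phase-space factors $\Phi$. Following Ref. [10], we take $\Phi=qE_\pi^2$ for an S-wave pion of momentum $q$, and $\Phi=q^3$ for a P-wave pion.

### B. Determination of the pole couplings

Near the $D^\ast\bar D^\ast$ threshold, we set the slowly varying entry of $\hat z$ to $z_n$. Block inversion of Eq. (5) gives
$$f(E)=\frac{v\,v^{\mathsf T}}{z(E)-\gamma}+\frac{|P\rangle\langle P|}{z_n-\langle P|\hat\gamma|P\rangle},\qquad v=|V\rangle+b|P\rangle, \tag{10}$$
where $b$ and $\gamma$ are fixed by
$$\langle P|(\hat\gamma-z_n)|v\rangle=0,\qquad \gamma=\langle V|\hat\gamma|v\rangle. \tag{11}$$
The first term of Eq. (10) contains the near-threshold pole.

Let $a=\langle1|v\rangle$, $a_0=\langle0|v\rangle$ and $d=\gamma_1-\gamma_0$. Equation (1) gives $b=sa_0-ca$ and $ca_0+sa=1$, and the first condition in Eq. (11) reads $s(\gamma_0-z_n)a_0=c(\gamma_1-z_n)a$. Hence
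$$b=\frac{c\,d\,a}{\gamma_0-z_n},\qquad a=s-cb=\frac{s(\gamma_0-z_n)}{s^2\gamma_0+c^2\gamma_1-z_n},\qquad \gamma=\gamma_0+s\,d\,a. \tag{12}$$
All denominators have imaginary part at least $k_n$, and $a\neq0$.

Equation (11) also says that $(\hat\gamma-z_n|P\rangle\langle P|)v=\gamma|V\rangle$. Contracting with $v^\dagger$ gives the optical theorem,
$$\operatorname{Im}\gamma=k_n|b|^2+\operatorname{Im}\gamma_0\,|a_0|^2+\operatorname{Im}\gamma_1\,|a|^2. \tag{13}$$

We label the scalar and axial solutions by $T$ and $Z$, the latter being the $Z_c(4020)$. The $Z_c(3900)$ is described in the same way at the $D\bar D^\ast$ threshold, with $V$ and $P$ interchanged and $z_n$ replaced by $z_{-1}$. This defines $v_{3900}$ and $\gamma_{3900}$, and the analogue of Eq. (13) gives $\operatorname{Im}\gamma_{3900}\ge0$.

In any production process, the pole contribution to an inelastic channel $i$ is a common line shape times a constant $w_i$ [14]. We normalize $w_i$ as that channel's contribution to $\operatorname{Im}\gamma$. With $\mathcal A=\mathcal Mv$,
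$$\begin{aligned}
w_{\eta_c\pi}&=\Phi_\eta|\mathcal A_T|^2,& w_{\chi_{c1}\pi}&=\Phi_\chi|\zeta ua_T|^2,& w_{D\bar D}&=k_2|b_T|^2,\\
w^Z_{\psi\pi}&=\Phi_\psi|\mathcal A_Z|^2,& w^Z_{h_c\pi}&=\Phi_h|ua_Z|^2,& w^Z_{D\bar D^\ast}&=k_1|b_Z|^2,
\end{aligned} \tag{14}$$
and $w^{3900}_{\psi\pi}=\Phi'_\psi|\mathcal A_{3900}|^2$.

Ratios of the $w_i$ are ratios of partial widths for a bound state, and ratios of cusp yields for a virtual state. We write them as ratios of $\Gamma_i$ in both cases. For zero-range forces and $\gamma_b\equiv\operatorname{Re}\gamma_T>0$, the pole lies at $E=-\gamma_T^2/2\mu$, so that
$$\Gamma_i=\frac{2\gamma_b}{\mu}\,w_i. \tag{15}$$

### C. Decay amplitudes and the width inequality

Define $\bar\alpha=\alpha+\beta/2$. Using $a_0=(b+ca)/s$ and Eqs. (3) and (12), we find
$$\mathcal A=\alpha a_0+\beta nsb=\frac cs\,a\left[\alpha+\frac{\bar\alpha\,d}{\gamma_0-z_n}\right]. \tag{16}$$
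Because of Eq. (3), the bracket depends on the sector only through $z_n$. Subtracting the two sectors therefore removes $\alpha$. Equation (12) then replaces $d$ by $b_T$:
$$\mathcal A_T-\sqrt3\,\frac{a_T}{a_Z}\,\mathcal A_Z=\frac{2\bar\alpha}{\gamma_0-z_1}\,(z_2-z_1)\,b_T. \tag{17}$$

It remains to bound the first factor on the right by observables. In the axial sector, consider the matrix
$$M=\hat\gamma-z_{-1}|V\rangle\langle V|-z_1|P\rangle\langle P|.$$
The definitions of $v_Z$ and $v_{3900}$ give
$$Mv_Z=(\gamma_Z-z_{-1})|V\rangle,\qquad Mv_{3900}=(\gamma_{3900}-z_1)|P\rangle.$$
Directly from Eq. (1),
$$\sqrt2\,M|0\rangle=(\gamma_0-z_{-1})|V\rangle+(\gamma_0-z_1)|P\rangle.$$

We assume that the $Z_c(4020)$ is not bound, that is, $\operatorname{Re}\gamma_Z\le0$. Then $|\gamma_Z-z_{-1}|\ge z_{-1}$. Unitarity gives $|\gamma_{3900}-z_1|\ge k_1$. Thus $M$ is invertible, and the three equations above express $|0\rangle$ through $v_Z$ and $v_{3900}$. Applying $\mathcal M$, with $\mathcal M|0\rangle=\bar\alpha$, yields
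$$\frac{\sqrt2\,\bar\alpha}{\gamma_0-z_1}=\frac{\mathcal A_{3900}}{\gamma_{3900}-z_1}+\frac{\gamma_0-z_{-1}}{\gamma_0-z_1}\,\frac{\mathcal A_Z}{\gamma_Z-z_{-1}}. \tag{18}$$

Since $\operatorname{Im}(\gamma_0-z_1)\ge k_1$, inversion gives
$$\left|\frac1{\gamma_0-z_1}-\frac1{2ik_1}\right|\le\frac1{2k_1}. \tag{19}$$
The ratio $(\gamma_0-z_{-1})/(\gamma_0-z_1)$ equals $1+(z_1-z_{-1})/(\gamma_0-z_1)$. It therefore lies in a disk of center $(z_1^\ast-z_{-1})/(2ik_1)$ and radius $|z_1-z_{-1}|/(2k_1)$. As $z_{-1}$ is real, its modulus is at most $|z_1-z_{-1}|/k_1$. Equation (18) then implies
$$\left|\frac{2\bar\alpha}{\gamma_0-z_1}\right|\le\frac{\sqrt2}{k_1}\left[|\mathcal A_{3900}|+\frac{|z_1-z_{-1}|}{z_{-1}}\,|\mathcal A_Z|\right]. \tag{20}$$

We insert this bound into Eq. (17), multiply by $\sqrt{\Phi_\eta}$, and use the triangle inequality and Eq. (14). This gives our main result,
$$\boxed{\;\Big|\sqrt{\Gamma_{\eta_c\pi}}-\sqrt{R\,\Gamma_{\chi_{c1}\pi}}\Big|\le\sqrt{\epsilon\,\Gamma_{D\bar D}}\;} \tag{21}$$
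with
$$R=\frac{3}{|\zeta|^2}\,\frac{\Phi_\eta\Phi_h}{\Phi_\psi\Phi_\chi}\,r,\qquad r=\frac{w^Z_{\psi\pi}}{w^Z_{h_c\pi}}, \tag{22}$$
$$\epsilon=\frac{2|z_2-z_1|^2}{k_1^2\,k_2}\left[\sqrt{\frac{\Phi_\eta}{\Phi'_\psi}\,w^{3900}_{\psi\pi}}+\frac{|z_1-z_{-1}|}{z_{-1}}\sqrt{\frac{\Phi_\eta}{\Phi_\psi}\,w^Z_{\psi\pi}}\;\right]^2. \tag{23}$$
The couplings $\gamma_0,\gamma_1,\alpha,\beta,u$ have all dropped out, and nothing was assumed about the position of the scalar pole. The regulator enters only $\epsilon$. For $d=0$ both sides of Eq. (21) vanish, so $R$ cannot be replaced by another number.

The Cauchy–Schwarz inequality now gives $\Gamma_{\eta_c\pi}\le(R+\epsilon)(\Gamma_{\chi_{c1}\pi}+\Gamma_{D\bar D})$, and hence
$$\mathcal B(\eta_c\pi)\le\frac{R+\epsilon}{1+R+\epsilon}. \tag{24}$$
Further channels, such as $J/\psi\rho$ or $\eta_c(2S)\pi$, can only lower this fraction. A D-wave component in the measured $J/\psi\pi$ rates only overestimates $R$ and $\epsilon$, so Eq. (24) remains valid.

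### D. The other channels and the total width

In this subsection the forces have zero range. By Eq. (19), the number
$$\theta=\frac{\gamma_0-z_2}{\gamma_0-z_1}$$
lies in the disk with diameter $[1,\sqrt2]$. Equation (12) gives $b_T/a_T=\sqrt{3/2}\;\theta^{-1}\,b_Z/a_Z$. Therefore
$$\frac{3}{2\sqrt2}\le\frac{|\zeta|^2\Phi_\chi}{\Phi_h}\;\frac{\Gamma_{D\bar D}/\Gamma_{\chi_{c1}\pi}}{w^Z_{D\bar D^\ast}/w^Z_{h_c\pi}}\le\frac3{\sqrt2}. \tag{25}$$
The ratio $\Gamma_{J/\psi\rho}/\Gamma_{\chi_{c1}\pi}$ is independent of the mixing, since both amplitudes are proportional to $a_T$. In the symmetry limit it equals $w^Z_{\eta_c\rho}/w^Z_{h_c\pi}$, up to phase space.

For the absolute rates, put $y=b_T/\sqrt3$, so that $w_{D\bar D}=3\sqrt2\,p\,|y|^2$. Equation (12) gives
$$2a_T=1-3y,\qquad a_Td=2y(\gamma_0-z_2),\qquad \frac1{\sqrt2\,a_Z}=1+\frac{d}{2(\gamma_0-z_1)}.$$
Combining these,
$$\sigma\equiv\frac{\sqrt2\,a_T}{a_Z}=1-\nu y,\qquad \nu=3-2\theta,\qquad |\nu|\le1. \tag{26}$$
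In particular, $w_{\chi_{c1}\pi}=\tfrac12|\zeta\sigma|^2(\Phi_\chi/\Phi_h)\,w^Z_{h_c\pi}$.

The total rate follows from a term-by-term comparison of Eq. (13) in the two sectors. In units of $|\sigma|^2/2$, the three scalar-to-axial ratios are $3/(\sqrt2|\theta|^2)$, $3|\theta'/\theta|^2$ and $1$. Here $\theta'$ is $\theta$ with $\gamma_0$ replaced by $\gamma_1$, and it lies in the same disk. All three ratios lie in $[1,6]$, so
$$\tfrac12|\sigma|^2\operatorname{Im}\gamma_Z\le\operatorname{Im}\gamma_T\le3|\sigma|^2\operatorname{Im}\gamma_Z. \tag{27}$$

Finally, the coupling $d$ that separates the two poles also drives the decay to $D\bar D$. Equations (12) and (26) give
$$\gamma_T-z_2=(\gamma_0-z_2)(1+y),\qquad \gamma_Z-\gamma_T=(\gamma_0-z_2)\,y\left(\frac2\sigma-1\right).$$
For $|y|<1$ it follows that
$$\left|\frac{\gamma_Z-\gamma_T}{\gamma_T-z_2}\right|=\left|\frac{y}{1+y}\,\frac{1+\nu y}{1-\nu y}\right|\le\frac{|y|(1+|y|)}{(1-|y|)^2}. \tag{28}$$

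Suppose that the scalar state is bound, with the real part of its pole a distance $B$ below threshold. Writing $\gamma_T=\gamma_b+iw$, we have $\gamma_b^2=2\mu B+w^2$. Since the $Z_c(4020)$ is not bound, $|\gamma_Z-\gamma_T|\ge\gamma_b$. The Cauchy–Schwarz inequality gives $(w+\sqrt2p)^2\le\gamma_b^2(1+2\delta/B)$. The left side of Eq. (28) is therefore at least
$$\Delta=\sqrt{\frac{B}{2(B+\delta)}}.$$

The right side of Eq. (28) increases with $|y|$, so
$$|y|\ge\frac{2\Delta}{1+2\Delta+\sqrt{1+8\Delta}}.$$
This also holds trivially when $|y|\ge1$. With Eq. (15) and $\gamma_b\ge\sqrt{2\mu B}$, we obtain
$$\boxed{\;\Gamma_{D\bar D}\ge12\sqrt{2B\delta}\,\left(\frac{2\Delta}{1+2\Delta+\sqrt{1+8\Delta}}\right)^{2}\;} \tag{29}$$
for any strength of the hidden-charm absorption. Here, as in Eq. (15), we neglect the small variation of $z_2$ between the threshold and the pole.

## III. Numerical results and discussions

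All numbers below follow from the closed expressions of Sec. II, and no fit is made. We use $\delta=141.3$ MeV and the spin-averaged mass $2\mu=1973$ MeV, so that $p=528$ MeV.

At the $D^\ast\bar D^\ast$ threshold, the pion momenta for $\eta_c$, $J/\psi$, $\chi_{c1}$ and $h_c$ are $892$, $805$, $456$ and $443$ MeV. At the $D\bar D^\ast$ threshold, the momentum for $J/\psi$ is $689$ MeV. These give
$$\Phi_\eta/\Phi_\psi=1.35,\qquad \Phi_\eta/\Phi'_\psi=2.13,\qquad \Phi_\chi/\Phi_h=1.09.$$

For the $Z_c(4020)$, BESIII finds [12]
$$\frac{\mathcal B(J/\psi\pi)}{\mathcal B(D^\ast\bar D^\ast)}=(3.6\pm0.6\pm1.6)\times10^{-3},\qquad \frac{\mathcal B(h_c\pi)}{\mathcal B(D^\ast\bar D^\ast)}=(8.9\pm1.3\pm2.3)\times10^{-2}.$$
The two hidden-charm modes have nearly the same line shape, so we identify their ratio with $r$. Adding errors in quadrature and ignoring correlations gives $r=0.040\pm0.023$. For $\zeta=1$,
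$$R=3.70\,r=0.15\pm0.08. \tag{30}$$

Each absolute rate $w^Z_i$ is the corresponding measured ratio times an average $D^\ast\bar D^\ast$ momentum $\bar k$. At the BESIII energies, kinematics requires $\bar k\le0.73$ GeV, so $w^Z_{\psi\pi}\lesssim2.6$ MeV. We use this upper limit in $\epsilon$. For the $Z_c(3900)$, the ratio of Flatté couplings $g_2/g_1=27.1\pm13.1$ [16] gives $w^{3900}_{\psi\pi}=q\,g_1/g_2=25$ MeV.

For zero-range forces, the prefactor in Eq. (23) is $0.46$ GeV$^{-1}$ and $|z_1-z_{-1}|/z_{-1}=\sqrt2$. To examine finite ranges we take $F=\Lambda^2/(\Lambda^2+k^2)$, for which
$$z(E)=\frac\Lambda2-\frac{\Lambda^3}{2(\Lambda+\kappa)^2},\qquad \kappa=\sqrt{-2\mu E-i0}.$$
The same two numbers become $1.06$ GeV$^{-1}$ and $1.13$ at $\Lambda=1$ GeV. At $\Lambda=0.5$ GeV they are $5.4$ GeV$^{-1}$ and $0.71$. The resulting bounds are listed in Table I.

**Table I.** Upper bounds on $\mathcal B(\eta_c\pi)$ from Eq. (24). Each of the last two rows includes the changes made in the row above it.

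| Input | $R$ | $\epsilon$ | Bound |
|---|---|---|---|
| Central values, zero range | 0.15 | 0.046 | 0.17 |
| Central values, $\Lambda=1$ GeV | 0.15 | 0.095 | 0.20 |
| Central values, $\Lambda=0.5$ GeV | 0.15 | 0.41 | 0.36 |
| Zero range, each measured input shifted unfavorably by one standard deviation | 0.23 | 0.084 | 0.25 |
| Also $\Phi=q^5$ for S-wave pions | 0.29 | 0.13 | 0.30 |
| Also $\zeta=0.7$ | 0.59 | 0.13 | 0.42 |

Every entry lies below the range $0.50$–$0.61$ of Ref. [7]. Only when the last row is also combined with the softest regulator does the bound exceed one half. The choice $\zeta=0.7$ is pessimistic, since the meson-exchange terms in Eq. (37) of Ref. [10] give $\zeta=2E_\pi/(2E_\pi-\delta)\approx1.2$.

With central inputs and zero range, the three $\eta_c\pi$ fractions of Ref. [7] exceed the maximum allowed by Eq. (21) by factors of $7$–$11$. Without mixing, the ratio $\Gamma_{\eta_c\pi}/\Gamma_{\chi_{c1}\pi}=2.3$ would require $r\approx0.6$, fifteen times the measured value. The weak cutoff dependence of that ratio in Ref. [7] was therefore not a measure of its accuracy.

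For a bound state and zero-range forces we also obtain absolute widths. Equations (15), (17), (20) and (26) give
$$\sqrt{\Gamma_{\eta_c\pi}}\lesssim\sqrt{1.5\ \text{MeV}\times\frac{\gamma_b}{140\ \text{MeV}}}+0.27\sqrt{\Gamma_{D\bar D}}, \tag{31}$$
which does not involve $\zeta$. Here $\gamma_b=140$ MeV corresponds to $B\approx10$ MeV. For the P-wave mode,
$$\Gamma_{\chi_{c1}\pi}\approx2.8\ \text{MeV}\times|\zeta\sigma|^2\,\frac{\gamma_b}{140\ \text{MeV}}\,\frac{\bar k}{0.2\ \text{GeV}}. \tag{32}$$
The BESIII limits on $Z_c(4020)\to\eta_c\rho$ relative to $h_c\pi$ are $0.9$–$1.6$ [17]. In the symmetry limit and for a narrow $\rho$, the weakest of them gives $\Gamma_{J/\psi\rho}\lesssim1.1\,\Gamma_{\chi_{c1}\pi}$.

Equation (29) gives $\Gamma_{D\bar D}\ge0.5$, $4.2$ and $9.8$ MeV for $B=1$, $5$ and $10$ MeV. A total width of a few tens of MeV thus remains possible, but $\eta_c\pi$ supplies little of it. Table II compares the main results with those of Ref. [7].

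**Table II.** Comparison with the triangle calculation. Our entries use central inputs and zero-range forces.

| Quantity | Ref. [7] | This work |
|---|---|---|
| $\mathcal B(\eta_c\pi)$ | $0.50$–$0.61$ | $\le0.17$ |
| $\Gamma_{\eta_c\pi}/\Gamma_{\chi_{c1}\pi}$ | $2.3$–$2.6$ | $0.15\pm0.08$ as $\Gamma_{D\bar D}\to0$; Eq. (21) in general |
| $\Gamma_{D\bar D}$ at $B\approx10$ MeV | $1.0$–$6.6$ MeV | $\ge9.8$ MeV |

These results change the experimental expectation. A scalar molecule seen in $B\to\chi_{c1}\pi K$ should give a much weaker signal in $B\to\eta_c\pi K$, unless its $D\bar D$ signal is stronger than both. The null result of Ref. [5] is therefore compatible with the pole found in Ref. [8]. The decay pattern also no longer supports identifying the $X(4100)$ with the $T_{\psi0}^a$.

Lastly, we state what has not been shown. The inequalities follow from interactions (i)–(iii), and are not theorems of QCD. Pion exchange is included only through its contribution to the S-wave contact terms, and open-charm D waves are omitted. We also drop the symmetry-breaking part of the absorption in $\hat\gamma$, whose scale is $w^{3900}_{\psi\pi}/p\approx5\%$. The total width is not fixed numerically, because Eq. (27) needs the complex scattering length of the $Z_c(4020)$.

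The main uncertainty is further spin-symmetry breaking. At first order, the elastic interaction admits two additional operators:

- A term $\lambda\hat n$ with real $\lambda$ replaces $z_n$ by $z_n-n\lambda$ for $n=1,2$. Equations (21)–(23) hold with this replacement.
- A term coupling the total heavy and light spins shifts $\gamma_1$ by an amount $\lambda'$ in the scalar sector only. It adds $\sqrt3\,a_T\bar\alpha\,\xi$ to the right side of Eq. (17), with $\xi=\lambda'/(\gamma_0-z_1)$, so that $|\xi|\le|\lambda'|/k_1$.

For weak mixing, a second-order correction $\xi\bar\alpha$ to the vertex has the same effect as the second term. At $d=0$ and $\bar k=0.2$ GeV, either adds at most about $1.6|\xi|$ to $\sqrt R$. A nominal value $|\xi|=0.1$ allows $\Gamma_{\eta_c\pi}/\Gamma_{\chi_{c1}\pi}$ to reach $0.3$. Equal widths would need $|\xi|\approx0.4$, and the ratio of Ref. [7] would need $|\xi|\approx0.7$. Since the data require a large first-order coefficient $\beta$, such values cannot be excluded rigorously. Equation (29) likewise assumes $\lambda=\lambda'=0$, and it may be weakened by forces of longer range.

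## IV. Summary

We have related the strong decays of the $1^-(0^{++})$ $D^\ast\bar D^\ast$ molecule to those of the $Z_c$ states. At first order in $1/m_c$, the S-wave pion vertex contains a single symmetry-breaking operator, and this operator does not distinguish the scalar from the axial $D^\ast\bar D^\ast$ pair. After summing the spin-symmetric open-charm rescattering, we eliminated the couplings and obtained Eq. (21), which holds for both bound and virtual poles.

With central BESIII inputs, the $\eta_c\pi$ fraction is at most $0.17$ for zero-range forces, and at most $0.36$ for a monopole cutoff of $0.5$ GeV. This reverses the ordering of $\eta_c\pi$ and $\chi_{c1}\pi$ found from triangle diagrams, unless $D\bar D$ dominates both. For zero-range forces, a scalar state that is bound while the $Z_c(4020)$ is not must also have the minimum $D\bar D$ width of Eq. (29).

The most promising searches are $B^0\to\chi_{c1}\pi^-K^+$ and $B^0\to D^0D^-K^+$. A better measurement of $Z_c(4020)\to J/\psi\pi$ would tighten $R$, and a measurement of $Z_c(4020)\to D\bar D^\ast$ would fix $\Gamma_{D\bar D}/\Gamma_{\chi_{c1}\pi}$ within a factor of two through Eq. (25).
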